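\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of smoothing for the Boltzmann equation]
{A short proof of the smoothing effect for the Boltzmann equation with
full-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

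\begin{abstract}
We consider the Boltzmann equation without angular cutoff, for a class of
kernels containing those of all repulsive potentials $r^{-(p-1)}$, $p>2$, and
give a short self-contained proof of the two smoothing theorems of Chen and
He. At frequency $\lambda$ we discard the relative velocities larger than a
small power of $\lambda$. The upper and lower bounds needed for the remaining
operator then follow from Taylor's formula. As an application we obtain one
differential inequality, which gives the smoothing effect for both the
homogeneous and the inhomogeneous equation. The argument applies directly to
weak solutions. It needs no entropy bound in the homogeneous case, and two
derivatives instead of five in the inhomogeneous case.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\sl Keywords:} Boltzmann equation, non-cutoff kernels, smoothing
effect, weak solutions, hypoellipticity.

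\smallskip
\noindent{\sl AMS Subject Classification (2020):} 35Q20, 35B65, 35H10, 76P05.

\section{Introduction}

This paper deals with the instantaneous regularization of solutions to the
Boltzmann equation
\begin{equation}\label{bol}
\partial_tf+v\cdot\nabla_xf=Q(f,f).
\end{equation}
The unknown $f(t,x,v)\ge0$ is a density of particles, with $t\ge0$,
$x\in\TT^3=(\R/2\pi\ZZ)^3$ and $v\in\R^3$. Collisions are described by
\[
Q(g,h)(v)=\int_{\R^3}\int_\Sp B(v-v_*,\sigma)(g'_*h'-g_*h)\,d\sigma dv_*,
\]
where stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Throughout, $z=v-v_*$, and $\theta$ is the angle between $z$ and $\sigma$. Our
hypotheses on the kernel are those of Chen and He \cite{ch}.

\medskip
\noindent{\bf Assumption A}
\begin{itemize}
\item $B(z,\sigma)=|z|^\gamma b(\cos\theta)$, and $b=0$ for $\theta>\pi/2$.
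\item For some $0<s<1$ and $C_b\ge1$,
\[
C_b^{-1}\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le C_b\theta^{-1-2s},
\qquad 0<\theta\le\pi/2.
\]
\item $\gamma+2s>-1$. In particular $\gamma>-3$.
\end{itemize}
The potential $r^{-(p-1)}$ leads to $\gamma=\frac{p-5}{p-1}$ and
$s=\frac1{p-1}$, so every $p>2$ is covered.

The smoothing caused by the singularity of $b$ was first proved for the Kac
model by Desvillettes \cite{d95}. Alexandre, Desvillettes, Villani and
Wennberg \cite{advw} then showed that $-Q(g,\cdot)$ is locally coercive in
$H^s$. Smoothness of homogeneous solutions followed for Maxwellian molecules
and for regularized kinetic factors \cite{dw,ae}. The inhomogeneous equation
with a regularized factor was treated by Alexandre, Morimoto, Ukai, Xu and
Yang \cite{amuxy1}.

For the true factor $|z|^\gamma$, Chen and He \cite{ch} proved upper bounds,
commutator estimates with weights and coercivity in weighted $H^s$ spaces.
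They deduced the smoothing effect by a priori estimates, using an averaging
lemma and separate iterations in $x$ and in $v$. Alexandre, Morimoto, Ukai, Xu
and Yang used pseudo-differential methods to treat inhomogeneous $H^5$
solutions \cite{amuxy2} and homogeneous weak solutions \cite{amuxy3}. Sharp
bounds for $Q$ were obtained in \cite{gs,he}, and regularity is studied by
dyadic decompositions in both velocity and frequency in \cite{hj,dgj}. In
another direction, Imbert and Silvestre \cite{is} used De Giorgi and Schauder
theory to obtain $C^\infty$ estimates conditional on macroscopic bounds when
$0\le\gamma+2s\le2$.

Our aim is to show that the smoothing theorems of \cite{ch} require none of
this machinery. Since all moments are bounded, the collisions with
$|z|\ge\lambda^\varepsilon$ contribute $O(\lambda^{-N})$ at frequency
$\lambda$, for every $N$. Once they are removed, a weight in $v$ costs only a
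small power of $\lambda$. We can afford this loss, so the energy estimate
carries no weight. For a small $\delta>0$, the proof compares three rates:
\[
\lambda^{2s-3\delta}\ \ll\ \lambda^{2s-2\delta}\ \ll\ \lambda^{2s-\delta}.
\]
The first is the size of the commutator of $Q$ with a frequency cutoff. It
comes from a pointwise bound on one explicit kernel. The third is the rate at
which collisions damp the velocity frequencies of size $\lambda$. It comes
from angles so small that a difference may be replaced by a gradient. The
second is the inverse of the time for which we follow the free transport. This
time is long enough for the damping to act, and too short for the commutator
to matter.

We first state the result for the homogeneous equation $\partial_tf=Q(f,f)$.
Weak solutions are defined at the end of this section.

\begin{thm}\label{smh}
Under Assumption A, let $f$ be a weak solution of the homogeneous equation
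such that, for every $l\ge0$,
\begin{align*}
\lr v^lf&\in L^\infty([0,\infty);L^1(\R^3))\quad\text{if }\gamma+2s>0,\\
\lr v^lf&\in L^\infty([0,\infty);L^2(\R^3))\quad\text{if }\gamma+2s\le0.
\end{align*}
Then $f\in L^\infty([t_0,\infty);\cS)$ for every $t_0>0$.
\end{thm}

\begin{rmk}
This is Theorem 1.1 of \cite{ch} without the uniqueness assumption. For
$\gamma+2s>0$, weak solutions are also covered by \cite{amuxy3}, provided that
the entropy is finite and, when $\gamma\le-1$, that the entropy dissipation is
integrable in time. Neither condition is used here.
\end{rmk}

For the inhomogeneous equation we let the frequency cutoff move with the free
transport. Regularity in $x$ and in $v$ is then gained in the same step,
without an averaging lemma.

\begin{thm}\label{smih}
Under Assumption A, let $f$ be a weak solution of \eqref{bol} such that
$\lr v^lf\in L^\infty([0,\infty);H^2_{x,v})$ for every $l\ge0$, and
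\[
\int_{\R^3}f(t,x,v)\,dv\ge M_0>0\quad\text{for almost every }(t,x).
\]
Then $f\in W^{\infty,\infty}([t_0,\infty);H^{\infty,l}_{x,v})$ for every
$t_0>0$ and $l\ge0$.
\end{thm}

\begin{rmk}
This contains Theorem 1.2 of \cite{ch}, where $f$ is a classical solution and
$H^5_{x,v}$ stands in place of $H^2_{x,v}$. The weighted Sobolev bounds for
$Q$ and the entropy dissipation estimate of \cite{ch}, which have other uses,
are neither used nor reproved.
\end{rmk}

The proofs rely only on textbook analysis, but several of their ingredients
are borrowed. The closest earlier works are \cite{amuxy2,amuxy3}. There the
formula of Bobylev \cite{bob}, in the form given in \cite{advw}, is applied to
the part $|z|\lesssim1$ of $Q$, with the angular splitting and the Taylor
expansion that we use in Section 2. The part $|z|\gtrsim1$ requires the
separate calculus of \cite{amuxy1}, which our growing truncation makes
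unnecessary. Energy estimates on frequency blocks appear in \cite{ae}, and
moments are traded for regularity in most of the works cited above. The change
of variables \eqref{cv}, the decomposition \eqref{dec} and the cancellation in
its first term come from \cite{advw}. Our treatment of the second term is
suggested by the grazing limit \cite{d92} and the ellipticity of the Landau
matrix \cite{dv}. Non-concentration near lines replaces the entropy bound in
\cite{gs,frw}. Following the characteristics in Fourier variables is the
classical way to solve Kolmogorov's equation \cite{kol}; related
time-dependent multipliers and vector fields are used in \cite{mx,clx}.

Section 2 contains the upper bound and the commutator estimate, and Section 3
the coercivity estimate and the resulting differential inequality. Theorems
\ref{smh} and \ref{smih} are proved in Sections 4 and 5. A few elementary
facts are verified in the Appendix.

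\medskip
We close the introduction with the notation. Put $\lr v=(1+|v|^2)^{1/2}$ and
$\|g\|_{L^1_l}=\|\lr v^lg\|_{L^1(\R^3)}$. The space $H^{\infty,l}_{x,v}$
consists of the $f$ with $\lr v^lf\in H^N_{x,v}$ for all $N$. We write $\cS$
for the Schwartz space in $v$, and also for $\bigcap_lH^{\infty,l}_{x,v}$. The
notation $W^{\infty,\infty}$ means that every time derivative is bounded. The
torus has measure one, and
\[
\hat f(\zeta)=\iint e^{-ik\cdot x-iv\cdot\xi}f\,dxdv,\qquad
\zeta=(k,\xi)\in\ZZ^3\times\R^3 .
\]
Integration in $\zeta$ includes summation in $k$. For functions of $v$ alone
we set $k=0$. The symbols $\|\cdot\|$ and $\lr{\cdot,\cdot}$ denote the $L^2$
norm and pairing in all variables except $t$. The positive constants $c,C$,
and those implied by $\lesssim$, may depend on the kernel, on fixed parameters
and on the assumed bounds. They never depend on $\lambda$ or on the current
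time.

For $y\in\R^3\setminus\{0\}$ put $y^\pm=\frac12(y\pm|y|\sigma)$, so that
$v'=v-z^-=v_*+z^+$ and $v'_*=v_*+z^-$. In an integral involving $y^\pm$ we
write $\sigma=\cos\theta\,y/|y|+\sin\theta\,\omega$, with $\omega$ a unit
vector orthogonal to $y$, and $b=b(\cos\theta)$. Then
\begin{equation}\label{geo}
y^-=\sin^2\tfrac\theta2\;y-\tfrac12|y|\sin\theta\;\omega,\quad
|y^-|=|y|\sin\tfrac\theta2,\quad |y^+|=|y|\cos\tfrac\theta2,\quad
y^+\perp y^-.
\end{equation}
We always integrate in $\omega$ first, and denote the mean in $\omega$ by
$\Av$. In particular $\Av y^-=\sin^2\frac\theta2\;y$.

As usual (see \cite{vil}), $Q$ is understood through its weak forms
\begin{align}
\lr{Q(g,h),\phi}&=\iint|z|^\gamma g_*h\int_\Sp b\,(\phi'-\phi)\,
d\sigma\,dvdv_*,\label{w1}\\
\lr{Q(g,g),\phi}&=\frac12\iint|z|^\gamma g_*g\int_\Sp
b\,(\phi'+\phi'_*-\phi-\phi_*)\,d\sigma\,dvdv_*.\label{w2}
\end{align}
The first is used only for $h\in\cS$, and the two agree when $g=h\in\cS$. By
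Taylor's formula and \eqref{geo},
\begin{equation}\label{tay}
\begin{split}
|\Av(\phi'-\phi)|&\lesssim\theta^2\big(|z|\sup|\nabla\phi|
+|z|^2\sup|\nabla^2\phi|\big),\\
|\Av(\phi'+\phi'_*-\phi-\phi_*)|&\lesssim\theta^2|z|^2\sup|\nabla^2\phi|,
\end{split}
\end{equation}
with suprema over the ball of radius $|v|+|v_*|$ about $0$. Note that
$\int_\Sp b\,\theta^\alpha d\sigma<\infty$ for $\alpha>2s$.

A \emph{weak solution} is a function $f\ge0$, continuous in $t$ as a
distribution, which satisfies \eqref{bol} in the sense of distributions with
$Q(f,f)$ given by \eqref{w2}. Set
\[
q=1\ \text{ if }\gamma+2s>0,\qquad q=2\ \text{ otherwise},\qquad 1/q+1/q'=1.
\]
By Cauchy--Schwarz and $H^2(\TT^3)\subset L^\infty$, the hypotheses of either
theorem give
\begin{equation}\label{mom}
\|f(t,x,\cdot)\|_{L^1_l}+\|f(t,x,\cdot)\|_{L^q}\le C_l
\quad\text{for all $l$ and almost every $(t,x)$}.
\end{equation}
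Since $|z|^{\gamma+2}\in L^{q'}_{\rm loc}$, the integral
$\iint|z|^{\gamma+2}ff_*\,dvdv_*$ is bounded. Thus \eqref{w2} converges and,
by truncation, any smooth $\phi(v)$ with bounded Hessian is an admissible test
function. In particular,
\begin{equation}\label{feq}
\partial_t\hat f-k\cdot\nabla_\xi\hat f=\widehat{Q(f,f)}=O(|\xi|^2),\qquad
|\partial_\xi^\alpha\hat f|\le C_\alpha,
\end{equation}
and $\hat f$ is locally Lipschitz in $(t,\xi)$.

\section{Upper bound on the truncated collision operator}

In this section we truncate $Q$, bound its Fourier kernel, and deduce the
commutator estimate. Time plays no role. Fix $\delta>0$ such that
\[
10\delta<\min\{s,1-s\},\qquad\text{and}\qquad
4\delta<\gamma+2s\ \text{ if }\gamma+2s>0.
\]
Then
\[
W(\eta)=\lr\eta^{-3-\gamma-2s+4\delta}\quad\text{belongs to}\quad
L^q\cap L^2\cap L^\infty(\R^3).
\]
Let $\psi$ be smooth, radial and nonincreasing in $|z|$, with $\psi=1$ for
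$|z|\le1$ and $\psi=0$ for $|z|\ge2$. Given a large $\lambda$, define $R$ and
$\Phi_R$ by
\[
R^{5+|\gamma|}=\lambda^\delta,\qquad \Phi_R(z)=|z|^\gamma\psi(z/R).
\]
Let $Q_R$ be the collision operator with $\Phi_R$ in place of $|z|^\gamma$. We
shall use two facts proved in the Appendix. The first is
\begin{equation}\label{phi}
|\nabla^j\hat\Phi_R(\eta)|\lesssim\lambda^\delta\lr\eta^{-3-\gamma-j},
\qquad j=0,1,2.
\end{equation}
The second is that, for $H\ge0$, $0\le\theta\le\pi/2$ and $0\le\kappa\le1$,
\begin{equation}\label{cv}
\int_{\R^3}\Av H(y^++\kappa y^-)\,dy=
\big(\cos^2\tfrac\theta2+\kappa^2\sin^2\tfrac\theta2\big)^{-3/2}
\int_{\R^3}H\,dy .
\end{equation}

\begin{thm}\label{ub}
There is a kernel $K(\xi,\eta)$, defined for $|\xi|\le\lambda$ and
$\eta\in\R^3$, with the following properties.
\begin{enumerate}
\item Let $g\in L^1\cap L^q$. If $h=g$, or if $h\in\cS$ and $\hat h$ is
supported in $\{|\xi|\le\lambda\}$, then
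\begin{equation}\label{rep}
\widehat{Q_R(g,h)}(\xi)=\int K(\xi,\eta)\hat g(\eta)\hat h(\xi-\eta)\,d\eta,
\qquad|\xi|\le\lambda.
\end{equation}
\item With $\rho=|\xi|/\lr\eta$ and
$\cW(\xi,\eta)=W(\eta)+\int_\Sp b\,\theta^{2s+\delta}W(\eta-\xi^-)\,d\sigma$,
\begin{align}
|K(\xi,\eta)|&\lesssim\lambda^{2s-3\delta}\rho^{5\delta}\,\cW(\xi,\eta)
&&\text{for all }\eta,\label{k1}\\
|K(\xi,\eta)|&\lesssim\lambda^{2+\delta}|\eta|^{-5-\gamma}
&&\text{for }|\eta|>3\lambda.\label{k2}
\end{align}
\end{enumerate}
\end{thm}

The point of \eqref{k1} is that $b\,\theta^{2s+\delta}$ is integrable. Hence
$\cW(\xi,\cdot)$ is a superposition of translates of $W$ with finite total
mass, and it is bounded in $L^q\cap L^2\cap L^\infty$ uniformly in $\xi$.

\begin{proof}[Proof of Theorem \ref{ub}]
{\bf Step 1: The kernel.} Let $g\in L^1$ and $h\in\cS$. Taking
$\phi=e^{-iv\cdot\xi}$ in \eqref{w1} gives
$\widehat{Q_R(g,h)}(\xi)=\int e^{-iv\cdot\xi}h\,(g*\Psi_\xi)\,dv$, where
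\[
\Psi_\xi(z)=\Phi_R(z)\int_\Sp b\,(e^{i\xi\cdot z^-}-1)\,d\sigma
=\Phi_R(z)\int_\Sp b\,(e^{iz\cdot\xi^-}-1)\,d\sigma .
\]
For the second equality, apply to $\sigma$ a reflection exchanging $z/|z|$ and
$\xi/|\xi|$. Since $\Psi_\xi\in L^1$, formula \eqref{rep} holds with the
kernel
\[
K_0(\xi,\eta)=(2\pi)^{-3}\hat\Psi_\xi(\eta)
=(2\pi)^{-3}\int_\Sp b\,\big[\hat\Phi_R(\eta-\xi^-)-\hat\Phi_R(\eta)\big]
\,d\sigma .
\]
The set $F=\{\eta:|\eta|>2\lambda,\ |\xi-\eta|>2\lambda\}$ contains
$\{|\eta|>3\lambda\}$ and is invariant under $\eta\mapsto\xi-\eta$. Define
\[
K(\xi,\eta)=\tfrac12\big[K_0(\xi,\eta)+K_0(\xi,\xi-\eta)\big]\ \text{ on }F,
\qquad K=K_0\ \text{ off }F.
\]
Replacing $K_0$ by $K$ does not change the integral in \eqref{rep} if
$g=h\in\cS$. Nor does it if $\hat h$ is supported in $\{|\xi|\le\lambda\}$,
since then $\hat h(\xi-\eta)=0$ on $F$.

\step{Step 2: The bounds.} If $\rho\theta\le1$, then $|\xi^-|\le\lr\eta/2$, so
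Taylor's formula, \eqref{geo} and \eqref{phi} yield
\begin{equation}\label{exp}
\Av\big[\hat\Phi_R(\eta-\xi^-)-\hat\Phi_R(\eta)\big]
=-\sin^2\tfrac\theta2\;\xi\cdot\nabla\hat\Phi_R(\eta)
+O\big(\lambda^\delta\theta^2\rho^2\lr\eta^{-3-\gamma}\big).
\end{equation}

On $F$ this applies to all $\theta\le\pi/2$, both at $\eta$ and at $\xi-\eta$,
and these two vectors have comparable lengths. As $\nabla\hat\Phi_R$ is odd,
\[
|\nabla\hat\Phi_R(\eta)+\nabla\hat\Phi_R(\xi-\eta)|
=|\nabla\hat\Phi_R(\eta)-\nabla\hat\Phi_R(\eta-\xi)|
\lesssim\lambda^\delta|\xi|\lr\eta^{-5-\gamma}.
\]
Hence $|K|\lesssim\lambda^\delta\rho^2\lr\eta^{-3-\gamma}$ on $F$. This proves
\eqref{k2}. It also proves \eqref{k1} on $F$, where
$\rho^2\le\rho^{2s+\delta}\le\rho^{5\delta}(\lambda/\lr\eta)^{2s-4\delta}$.

Off $F$ we have $1+\rho\lesssim\lambda/\lr\eta$. We use \eqref{exp} for
$\rho\theta\le1$, and estimate the two terms of $K_0$ separately for
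$\rho\theta>1$. The small angles and the term $\hat\Phi_R(\eta)$ contribute at
most $C\lambda^\delta\lr\eta^{-3-\gamma}$ times
\[
(\rho+\rho^2)\min\{1,\rho^{-1}\}^{2-2s}+\rho^{2s}\one_{\rho\ge2/\pi}
\lesssim\rho^{5\delta}(1+\rho)^{2s-4\delta}
\lesssim\rho^{5\delta}(\lambda/\lr\eta)^{2s-4\delta}.
\]
This gives the first term of $\cW$. Finally, $\rho\theta>1$ implies
$\lr{\eta-\xi^-}\le2\lambda\theta$, and so
\[
|\hat\Phi_R(\eta-\xi^-)|
\lesssim\lambda^\delta(\lambda\theta)^{2s-4\delta}W(\eta-\xi^-)\,
(\rho\theta)^{5\delta}
=\lambda^{2s-3\delta}\rho^{5\delta}\,\theta^{2s+\delta}W(\eta-\xi^-).
\]
This gives the second term of $\cW$.

\step{Step 3: The case $h=g\in L^1\cap L^q$.} Take $g_n\in\cS$ converging to
$g$ in $L^1\cap L^q$. The left side of \eqref{rep} passes to the limit by
\eqref{w2} and \eqref{tay}, because $|z|^2\Phi_R\in L^{q'}$. The right side
does so because $K(\xi,\cdot)\in L^q$ and $\hat g_n\to\hat g$ in
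$L^\infty\cap L^{q'}$.
\end{proof}

We now apply the theorem to frequency cutoffs. Put $\nu=2s-2\delta$ and
\[
[\zeta]=|k|^{1/(1+\nu)}+|\xi|,\qquad
N_r(f)=\sup_{\mu\ge1}\,\mu^r\|\hat f\|_{L^2(\mu\le[\zeta]\le2\mu)} .
\]
The length $[\cdot]$ is subadditive, and it equals $|\xi|$ in the homogeneous
case. A \emph{cutoff at frequency $\lambda$} is a real, even, smooth function
$m$ of $\zeta\in\R^6$ (of $\xi$ alone in the homogeneous case) such that
\[
\operatorname{supp}m\subset\{c_*\lambda\le[\zeta]\le\lambda\},\qquad
|\nabla^jm|\le C_j\lambda^{-j}\quad(j\ge0),
\]
with $c_*>0$ and $C_j$ independent of $\lambda$. Its support in
$\ZZ^3\times\R^3$ has measure $O(\lambda^{12})$. If $f$ satisfies \eqref{mom},
the function $u=m(D)f$ defined by $\hat u=m\hat f$ is real and belongs to
$\cS$.

\begin{col}\label{comm}
Let $f(x,v)\ge0$ satisfy \eqref{mom} and $N_r(f)\lesssim1$. Assume one of the
following:
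\begin{itemize}
\item[(a)] $f$ is independent of $x$, $\gamma+2s>0$ and $-\frac32\le r<0$;
\item[(b)] $f$ is independent of $x$, $\|f\|\lesssim1$ and $r\ge0$;
\item[(c)] $\|f\|_{H^2_{x,v}}\lesssim1$ and $r\ge0$.
\end{itemize}
If $m$ is a cutoff at a large frequency $\lambda$ and $u=m(D)f$, then
$\|u\|\lesssim\lambda^{-r}$ and
\[
\big|\lr{m(D)Q(f,f)-Q_R(f,u),u}\big|\lesssim\lambda^{2s-3\delta-2r}.
\]
\end{col}

\begin{proof}
The bound on $\|u\|$ follows from the definition of $N_r$. By \eqref{w2},
\eqref{tay} and \eqref{mom}, the Fourier transform of $(Q-Q_R)(f,f)$ is
$O(|\xi|^2R^{-N})$ for every $N$. Since $R$ is a positive power of $\lambda$,
we get $\|m(D)(Q-Q_R)(f,f)\|\lesssim\lambda^{-N}$ for every $N$. By
\eqref{rep}, it remains to prove that
\[
\Gamma(\zeta)=\int K(\xi,\eta)\big(m(\zeta)-m(\zeta-\zeta_*)\big)
\hat f(\zeta_*)\hat f(\zeta-\zeta_*)\,d\zeta_*,\qquad\zeta_*=(k_*,\eta),
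\]
has norm $O(\lambda^{2s-3\delta-r})$ in $L^2(\operatorname{supp}m)$. We have
\[
|m(\zeta)-m(\zeta-\zeta_*)|\lesssim
\min\Big\{1,\frac{\lr{k_*}\lr\eta}\lambda\Big\}^{5\delta},\qquad
\rho\lesssim\min\Big\{\frac\lambda{\lr\eta},\lr{\xi-\eta}\Big\}.
\]
Therefore \eqref{k1} gives
\begin{equation}\label{km}
\big|K(\xi,\eta)\big(m(\zeta)-m(\zeta-\zeta_*)\big)\big|
\lesssim\lambda^{2s-3\delta}\,\cW(\xi,\eta)
\min\{\lr{k_*},\lr{\xi-\eta}\}^{5\delta}.
\end{equation}
In cases (a) and (b), $k_*=0$ and the minimum equals $1$.

\step{Case (a).} Let $H=|\hat f|\one_{|\xi|\le4\lambda}$. Since $r<0$ and
$\hat f$ is bounded, $\|H\|\lesssim\lambda^{-r}$. By \eqref{km}, the part
$|\eta|\le3\lambda$ of $\Gamma$ is at most $C\lambda^{2s-3\delta}$ times
\[
(W*H)(\xi)+\int_\Sp b\,\theta^{2s+\delta}\,(W*H)(\xi^+)\,d\sigma .
\]
By Cauchy--Schwarz in $\sigma$ and \eqref{cv}, the $L^2$ norm of this function
is at most $C\|W\|_{L^1}\|H\|\lesssim\lambda^{-r}$. For the part
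$|\eta|>3\lambda$ we use \eqref{k2}, the bound $|\hat f(\xi-\eta)|\lesssim1$
and Cauchy--Schwarz on dyadic shells. This part is bounded pointwise by
\[
C\lambda^{2+\delta}\sum_{j\ge0}(2^j\lambda)^{-5-\gamma+\frac32-r}
\lesssim\lambda^{\delta-\frac32-\gamma-r},
\]
where the series converges because $\frac72+\gamma+r\ge\gamma+2>0$. Its norm
in $L^2(|\xi|\le\lambda)$ is thus $O(\lambda^{\delta-\gamma-r})$, and
$\delta-\gamma<2s-3\delta$.

\step{Cases (b) and (c).} Let $H=|\hat f|\one_{[\zeta]\ge c_*\lambda/2}$. Then
$\|H\|\lesssim\lambda^{-r}$, by summation over shells if $r>0$ and by the
$L^2$ bound if $r=0$. Let $G=|\hat f|$ in case (b), and
$G=\lr\zeta^{5\delta}|\hat f|$ in case (c). In both cases
$\sum_k\|G(k,\cdot)\|\lesssim1$; in case (c) this follows from
Cauchy--Schwarz and $\sum_k\lr k^{10\delta-4}<\infty$.

If $\zeta\in\operatorname{supp}m$, then one of $[\zeta_*]$ and
$[\zeta-\zeta_*]$ is at least $c_*\lambda/2$. We put the weight in \eqref{km}
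on the other factor and obtain
\[
|\Gamma(\zeta)|\lesssim\lambda^{2s-3\delta}\int\cW(\xi,\eta)
\big(G(\zeta_*)H(\zeta-\zeta_*)+H(\zeta_*)G(\zeta-\zeta_*)\big)\,d\zeta_* .
\]
For $G_1,G_2\in L^2(\R^3)$, Cauchy--Schwarz in $\eta$ gives
\[
\Big\|\int\cW(\xi,\eta)G_1(\eta)G_2(\xi-\eta)\,d\eta\Big\|_{L^2_\xi}
\le\sup_\xi\|\cW(\xi,\cdot)\|\,\|G_1\|\,\|G_2\| .
\]
Young's inequality $\ell^1*\ell^2\subset\ell^2$ in the variable $k$ now
finishes the proof.
\end{proof}

\section{Coercivity estimate for the truncated collision operator}

In this section we bound $-Q_R(g,\cdot)$ from below on functions of frequency
at most $\lambda$. We require that $g$ is not concentrated on a line:
\begin{equation}\label{nd}
\int g_*\,|(v-v_*)\times e|^2\,dv_*\ge c_0>0\qquad
\text{for all }v\in\R^3,\ e\in\Sp .
\end{equation}

\begin{thm}\label{coc}
Let $g\ge0$ satisfy \eqref{nd} and $\|g\|_{L^1_3}+\|g\|_{L^q}\le C_0$. If
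$\lambda\ge\lambda_0$, and $u\in\cS(\R^3)$ is real with $\hat u$ supported in
$\{|\xi|\le\lambda\}$, then
\[
-\lr{Q_R(g,u),u}\ge c\lambda^{2s-2-\delta}\|\nabla u\|^2
-C\lambda^{2s-3\delta}\|u\|^2-C\|\nabla u\|^2_{L^2(|v|>R/2)} .
\]
The constants $\lambda_0,c,C$ depend on $g$ only through $c_0$ and $C_0$.
\end{thm}

\begin{rmk}\label{tube}
If $g\ge0$, $\int g\ge M_0>0$ and $\|g\|_{L^1_1}+\|g\|_{L^2}\le C_0$, then
\eqref{nd} holds with $c_0=c_0(M_0,C_0)$. Indeed, the mass outside the ball of
radius $L=4C_0/M_0$ is at most $M_0/4$. The points of this ball within
distance $d$ of the line $v+\R e$ fill a volume at most $2\pi Ld^2$. They
carry a mass at most $C_0d\sqrt{2\pi L}$, which is below $M_0/4$ for small
$d$. So we may take $c_0=d^2M_0/2$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{coc}]
By \eqref{w1}, $2\lr{Q_R(g,u),u}=I_1-I_2$, where
\begin{equation}\label{dec}
I_1=\iiint\Phi_R\,b\,g_*\big((u')^2-u^2\big)\,d\sigma dvdv_*,\qquad
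I_2=\iiint\Phi_R\,b\,g_*(u'-u)^2\,d\sigma dvdv_* .
\end{equation}

\step{Step 1: Upper bound for $I_1$.} By \eqref{tay} we may integrate in $z$
at fixed $\theta$ and $v_*$. Since $\psi$ is nonincreasing,
$\Phi_R(z)\le(\cos\frac\theta2)^{-\gamma}\Phi_R(z^+)$. Hence \eqref{cv}, with
$\kappa=0$ and $H=\Phi_R\,u^2(v_*+\cdot)$, gives
\[
I_1\le\int_\Sp b\,\big((\cos\tfrac\theta2)^{-3-\gamma}-1\big)\,d\sigma
\int(\Phi_R*g)\,u^2\,dv .
\]
The angular integral is finite. The Fourier transform of $u^2$ is bounded by
$\|u\|^2$ and supported in $\{|\eta|\le2\lambda\}$. So \eqref{phi} yields
\[
I_1\le C\|u\|^2\int_{|\eta|\le2\lambda}|\hat\Phi_R\,\hat g|\,d\eta
\le C\lambda^{2s-3\delta}\|W\|_{L^q}\|\hat g\|_{L^{q'}}\|u\|^2
\le C\lambda^{2s-3\delta}\|u\|^2 .
\]

\step{Step 2: Lower bound for $I_2$.} Let $0<\varepsilon\le1$. We keep only
the region
\[
|v|\le R/2,\qquad R^{-1}\le|z|\le R,\qquad\theta\le\varepsilon,
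\]
in which $\Phi_R\ge R^{-|\gamma|}$ and $|z^-|\le R\theta$. There Taylor's
formula and $(X+Y)^2\ge\frac12X^2-Y^2$ give
\begin{equation}\label{sq}
(u'-u)^2\ge\tfrac12\big(z^-\cdot\nabla u(v)\big)^2
-R^4\theta^4\int_0^1|\nabla^2u(v_*+z^++\kappa z^-)|^2\,d\kappa .
\end{equation}
By \eqref{geo},
$\Av(z^-\cdot\nabla u)^2\ge\frac18\sin^2\theta\,|z\times\nabla u|^2$.
Moreover, $|v|\le R/2$ and $|z|>R$ imply $|z|\le2|v_*|$. Thus, for
$|v|\le R/2$, $e\in\Sp$ and large $\lambda$,
\[
\int_{R^{-1}\le|z|\le R}g_*|z\times e|^2\,dv_*
\ge c_0-R^{-2}\|g\|_{L^1}-8R^{-1}\|g\|_{L^1_3}\ge c_0/2 .
\]
We integrate \eqref{sq} over the region, using these two facts for the first
term and \eqref{cv} for the second. The result is
\[
I_2\ge R^{-|\gamma|}\varepsilon^{2-2s}
\Big(c_1\|\nabla u\|^2_{L^2(|v|\le R/2)}
-C_1R^4\varepsilon^2\|\nabla^2u\|^2\Big).
\]
Now $\|\nabla^2u\|\le\lambda\|\nabla u\|$. Choose
$\varepsilon=c_2R^{-2}\lambda^{-1}$, with $0<c_2\le1$ and
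$C_1c_2^2\le c_1/2$. Then
\[
I_2\ge c_1R^{-|\gamma|}\varepsilon^{2-2s}
\Big(\tfrac12\|\nabla u\|^2-\|\nabla u\|^2_{L^2(|v|>R/2)}\Big).
\]
Since $\lambda^{2s-2-\delta}\lesssim R^{-|\gamma|}\varepsilon^{2-2s}\le1$, the
theorem follows.
\end{proof}

Combining Corollary \ref{comm} with Theorem \ref{coc}, we obtain the
inequality on which both smoothing theorems rest.

\begin{thm}\label{en}
Let $f$ be a weak solution which, uniformly on a time interval, satisfies the
hypotheses of Corollary \ref{comm}. Assume that \eqref{nd} holds for
$g=f(t,x,\cdot)$, with the same $c_0$ for almost every $(t,x)$. Let
$m(t,\cdot)$ be a smooth family of cutoffs at frequency $\lambda$, with
uniform constants, such that $\partial_tm=k\cdot\nabla_\xi m$. Put $u=m(D)f$.
Then $\|u\|^2$ is locally Lipschitz in $t$ and, for large $\lambda$ and almost
every $t$ in the interval,
\begin{equation}\label{ode}
\frac d{dt}\|u\|^2+c\lambda^{2s-2-\delta}\|\nabla_vu\|^2
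\le C\lambda^{2s-3\delta-2r}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{feq}, $\hat u=m\hat f$ is locally Lipschitz in $(t,\xi)$ and solves
$(\partial_t-k\cdot\nabla_\xi)\hat u=m\,\widehat{Q(f,f)}$. It has compact
support in $\zeta$, so $\int k\cdot\nabla_\xi|\hat u|^2\,d\zeta=0$. By
Corollary \ref{comm},
\[
\frac12\frac d{dt}\|u\|^2=\lr{m(D)Q(f,f),u}
\le\lr{Q_R(f,u),u}+C\lambda^{2s-3\delta-2r}.
\]
Apply Theorem \ref{coc} at almost every $x$, integrate in $x$, and recall that
$\|u\|\lesssim\lambda^{-r}$. It remains to bound the term at large velocities.
All $\xi$-derivatives of $m\hat f$ are bounded, so for every $N$
\[
\|\nabla_vu\|_{L^2(\TT^3\times\{|v|>R/2\})}
\lesssim R^{-N}\|\nabla_\xi^N(\xi\,m\hat f)\|\lesssim R^{-N}\lambda^7 .
\]
Taking $N$ large gives \eqref{ode}.
\end{proof}

\section{Smoothing effect in the homogeneous case}

In this section and the next we raise the exponent $r$ in the property
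\[
(\cP_r)\qquad\qquad\sup_{t\ge t_0}N_r(f(t))<\infty\quad
\text{for every }t_0>0 .
\]
It becomes stronger as $r$ grows. Since $\hat f$ is bounded, only large
frequencies need to be checked. We begin by verifying \eqref{nd}. The
computation below is the classical one for the relaxation of the pressure
tensor; see \cite{it} for $\gamma=0$.

\begin{lem}\label{line}
Let $f$ be as in Theorem \ref{smh}, with $f(0)\in L^1$ and $f(0)\ne0$. Then
$f(t)$ satisfies \eqref{nd} with $c_0$ independent of $t$.
\end{lem}

\begin{proof}
By \eqref{w2}, the mass $M>0$, the mean velocity $\bar v$ and the energy are
conserved. If $\gamma+2s\le0$, Remark \ref{tube} applies. Otherwise
$\gamma+2>0$. For $e\in\Sp$, put $\phi(v)=|(v-\bar v)\times e|^2$ and
\[
J_e(t)=\iint|z\times e|^2ff_*\,dvdv_*=2M\int\phi f\,dv .
\]
The left side of \eqref{nd} is smallest at $v=\bar v$, where it equals
$J_e/(2M)$. So we must bound $J_e$ from below. We have
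\[
\Av(\phi'+\phi'_*-\phi-\phi_*)
=\tfrac12\Av\big(|z|^2|\sigma\times e|^2-|z\times e|^2\big)
=\tfrac14\sin^2\theta\,\big(2|z|^2-3|z\times e|^2\big).
\]
Considering separately $3|z\times e|^2\le|z|^2$ and $3|z\times e|^2>|z|^2$, we
deduce that
\[
\frac{dJ_e}{dt}=c\iint|z|^\gamma\big(2|z|^2-3|z\times e|^2\big)ff_*
\ge c\iint\big(|z|^{\gamma+2}-C|z\times e|^{\gamma+2}\big)ff_* .
\]
If $0\le X\le|z|$, $\alpha,\beta>0$ and
$\varepsilon=\min\{\frac12,\frac\alpha\beta\}$, then
$X^\alpha\le X^{\beta\varepsilon}|z|^{\alpha-\beta\varepsilon}$. H\"older's
inequality and \eqref{mom} therefore give
$\iint X^\alpha ff_*\lesssim(\iint X^\beta ff_*)^\varepsilon$. We use this
with $(X,\alpha,\beta)=(|z|,2,\gamma+2)$, noting that $\iint|z|^2ff_*$ is a
positive constant, and with $(X,\alpha,\beta)=(|z\times e|,\gamma+2,2)$. We
obtain
\[
\frac{dJ_e}{dt}\ge c_1-C_1J_e^{\,\varepsilon},\qquad\text{hence}\qquad
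J_e(t)\ge\min\big\{J_e(0),(c_1/C_1)^{1/\varepsilon}\big\},
\]
with $c_1,C_1,\varepsilon>0$ independent of $t$ and $e$. Finally, $J_e(0)$ is
continuous in $e\in\Sp$, and it is positive because $f(0)$ is a nonzero
integrable function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smh}]
After an arbitrarily small shift of time, we may assume that $f(0)\in L^1$. If
$f(0)=0$, then $f=0$ by conservation of mass. Otherwise Lemma \ref{line}
applies.

Let $\chi$ be smooth and radial, supported in $\{\frac18\le|\xi|\le1\}$ and
equal to $1$ on $\{\frac14\le|\xi|\le\frac12\}$. Take $m=\chi(\xi/\lambda)$,
so that $\|\nabla_vu\|\ge\lambda\|u\|/8$. Suppose that $(\cP_r)$ holds, and
that we are in case (a) or (b) of Corollary \ref{comm} on $[t_0/2,\infty)$ for
every $t_0>0$. There \eqref{ode} gives
\[
\frac d{dt}\|u\|^2+c\lambda^{2s-\delta}\|u\|^2\le C\lambda^{2s-3\delta-2r}.
\]
Consequently, for $t\ge t_0$,
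\[
\|u(t)\|^2\lesssim\lambda^{-2r}
\big(e^{-c\lambda^{2s-\delta}t_0/2}+\lambda^{-2\delta}\big)
\lesssim\lambda^{-2r-2\delta}.
\]
This is $(\cP_{r+\delta})$.

If $\gamma+2s>0$, we start from $(\cP_{-3/2})$, which holds because $\hat f$
is bounded. Finitely many steps in case (a) give $(\cP_{-\delta/2})$, and one
more gives $(\cP_{\delta/2})$. Hence $f\in L^\infty([t_0,\infty);L^2)$ for all
$t_0>0$. If $\gamma+2s\le0$, this bound is a hypothesis. In both situations
$(\cP_0)$ holds, and case (b) then gives $(\cP_r)$ for every $r$. So $f$ is
bounded in every $H^N$ on $[t_0,\infty)$, and Proposition \ref{sch}(1)
completes the proof.
\end{proof}

\section{Smoothing effect in the inhomogeneous case}

In this section $f$ is as in Theorem \ref{smih}. It is bounded in
$L^\infty_xL^2_v$, so \eqref{nd} holds uniformly by Remark \ref{tube}. Thus
Theorem \ref{en} is available, in case (c), whenever $(\cP_r)$ holds with
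$r\ge0$.

\subsection{Gain of regularity in $x$ and $v$}

Inequality \eqref{ode} damps only the frequencies with large $|\xi|$. However,
the free transport moves $\xi$ along a line with velocity $-k$, so a large
frequency $(k,\xi)$ cannot keep $|\xi|$ small for long.

\begin{prop}\label{gain}
For $r\ge0$, $(\cP_r)$ implies $(\cP_{r+\delta/2})$.
\end{prop}

\begin{proof}
{\bf Step 1: Choice of the cutoff.} Let
$S_\kappa(k,\xi)=(k,\xi+\kappa k)$, and fix a point $\zeta_0=(k_0,\xi_0)$ of
the compact set $\Sigma=\{\zeta\in\R^6:\frac18\le[\zeta]\le\frac14\}$. For
$0\le\kappa\le1$ we have $0<[S_\kappa\zeta_0]\le\frac12$, and
$\xi_0+\kappa k_0$ vanishes for at most one $\kappa$. By continuity there are
$c_*>0$, an interval $I\subset[0,1]$ of positive length, and a real even
$\chi\in C_c^\infty(\R^6)$ equal to $1$ near $\zeta_0$, such that
\begin{align}
S_\kappa(\operatorname{supp}\chi)&\subset\{c_*\le[\zeta]\le1\}
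&&\text{for }\kappa\in[0,1],\label{s1}\\
S_\kappa(\operatorname{supp}\chi)&\subset\{|\xi|\ge c_*\}
&&\text{for }\kappa\in I.\label{s2}
\end{align}

Let $T\ge t_0>0$ and $\tau=\lambda^{-\nu}$, with $\lambda$ so large that
$\tau\le t_0/2$. Put $\zeta_\lambda=(k/\lambda^{1+\nu},\xi/\lambda)$, so that
$[\zeta_\lambda]=[\zeta]/\lambda$. For $t=T-\kappa\tau$ with
$0\le\kappa\le1$, define
\[
m(t,\zeta)=\chi\Big(\frac k{\lambda^{1+\nu}},\frac{\xi-(T-t)k}\lambda\Big)
=\chi(S_{-\kappa}\zeta_\lambda).
\]
Then $\partial_tm=k\cdot\nabla_\xi m$. By \eqref{s1}, $m(t,\cdot)$ is a cutoff
at frequency $\lambda$, with constants independent of $t$ and $T$.

\step{Step 2: Integration in time.} By \eqref{s2}, $u=m(D)f$ satisfies
$\|\nabla_vu\|\ge c_*\lambda\|u\|$ when $\kappa\in I$. Hence \eqref{ode}
gives, on $[T-\tau,T]$,
\[
\frac d{dt}\|u\|^2+c\lambda^{2s-\delta}\,
\one_I\Big(\frac{T-t}\tau\Big)\|u\|^2\le C\lambda^{2s-3\delta-2r}.
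\]
Since $\tau=\lambda^{-2s+2\delta}$ and $\|u(T-\tau)\|\lesssim\lambda^{-r}$, we
conclude that
\[
\|u(T)\|^2\le e^{-c|I|\lambda^\delta}\|u(T-\tau)\|^2+C\lambda^{-\delta-2r}
\lesssim\lambda^{-\delta-2r}.
\]
Now $\hat u(T,\zeta)=\chi(\zeta_\lambda)\hat f(T,\zeta)$, and finitely many of
the sets $\{\chi=1\}$ cover $\Sigma$. Therefore
\[
\|\hat f(T)\|_{L^2(\lambda/8\le[\zeta]\le\lambda/4)}
\lesssim\lambda^{-r-\delta/2}
\]
uniformly in $T\ge t_0$, which is $(\cP_{r+\delta/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{smih}}

The property $(\cP_0)$ holds by hypothesis, so $(\cP_r)$ holds for every $r$
by Proposition \ref{gain}. Since $\lr\zeta\lesssim(1+[\zeta])^3$, the solution
is bounded in every $H^N_{x,v}$ on $[t_0,\infty)$. By Proposition
\ref{sch}(1), it is bounded in $\cS$.

By Proposition \ref{sch}(2), $\partial_tf=-v\cdot\nabla_xf+Q(f,f)$ is bounded
in $\cS$ as well. So $f$ is Lipschitz, and then $C^1$, with values in $\cS$.
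Induction on $n$ in
\[
\partial_t^{n+1}f=-v\cdot\nabla_x\partial_t^nf
+\sum_{j=0}^n\binom njQ(\partial_t^jf,\partial_t^{n-j}f)
\]
shows that every time derivative of $f$ exists and is bounded in $\cS$ on
$[t_0,\infty)$. \qed

\section{Appendix}

We collect here the proofs of the elementary facts used above.

\begin{prop}
The estimate \eqref{phi} and the identity \eqref{cv} hold.
\end{prop}

\begin{proof}
Let $\varphi(z)=|z|^\gamma(\psi(z)-\psi(2z))\in C_c^\infty$ and
$R_n=2^{-n}R$. Then $\Phi_R=\sum_{n\ge0}R_n^\gamma\varphi(\cdot/R_n)$ in
$L^1$. With $d=3+\gamma+j>0$, the rapid decay of $\nabla^j\hat\varphi$ gives
\[
|\nabla^j\hat\Phi_R(\eta)|\lesssim\sum_{n\ge0}R_n^d\lr{R_n\eta}^{-d-1}
\lesssim\min\{R,|\eta|^{-1}\}^d\lesssim R^d\lr\eta^{-d}.
\]
Since $R^d\le\lambda^\delta$, this is \eqref{phi}.

Both sides of \eqref{cv} are unchanged when $H$ is composed with a rotation.
Averaging over all rotations, we may assume that $H$ is radial. By
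\eqref{geo} we then have $H(y^++\kappa y^-)=H(ay)$, where
$a^2=\cos^2\frac\theta2+\kappa^2\sin^2\frac\theta2$. So \eqref{cv} follows by
scaling.
\end{proof}

\begin{prop}\label{sch}
{\rm(1)} A set of functions which is bounded in every $H^N_{x,v}$, and on
which $\|\lr v^lf\|_{L^1_{x,v}}$ is bounded for every $l$, is bounded in
$\cS$.

{\rm(2)} The bilinear map $Q$ is continuous from $\cS\times\cS$ to $\cS$.
\end{prop}

\begin{proof}
(1) By the Sobolev embedding,
$\|\lr v^lf\|^2\le\|f\|_{L^\infty}\|\lr v^{2l}f\|_{L^1}$ is bounded for every
$l$. Integrating by parts $|\alpha|$ times, with the weight
$\lr v^{2l}\psi(v/n)$ and $n\to\infty$, we find
\[
\|\lr v^l\partial_{x,v}^\alpha f\|^2
\lesssim\|\lr v^{2l}f\|\,\|f\|_{H^{2|\alpha|}_{x,v}} .
\]

(2) Take $\phi=v^\alpha e^{-iv\cdot\xi}$ in \eqref{w1}. Since $|z|^{\gamma+1}$
is locally integrable, \eqref{tay} shows that
$\lr\xi^{-2}|\partial_\xi^\alpha\widehat{Q(g,h)}(\zeta)|$ is bounded by a
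product of seminorms of $g$ and $h$ in $\cS$. The operator $Q$ commutes with
translations in $(x,v)$, so it obeys the Leibniz rule. The same bound
therefore holds with $\zeta^\beta\widehat{Q(g,h)}$ in place of
$\widehat{Q(g,h)}$, for every multi-index $\beta$. These bounds control all
the seminorms of $Q(g,h)$ in $\cS$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{advw} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg,
Entropy dissipation and long-range interactions, {\it Arch. Ration. Mech.
Anal.} 152 (2000), 327--355.

\bibitem{ae} R. Alexandre and M. El Safadi, Littlewood--Paley theory and
regularity issues in Boltzmann homogeneous equations. I, {\it Math. Models
Methods Appl. Sci.} 15 (2005), 907--920; II, {\it Discrete Contin. Dyn. Syst.}
24 (2009), 1--11.

\bibitem{amuxy1} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang,
Regularizing effect and local existence for the non-cutoff Boltzmann equation,
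{\it Arch. Ration. Mech. Anal.} 198 (2010), 39--123; arXiv:0909.1229.

\bibitem{amuxy2} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The
Boltzmann equation without angular cutoff in the whole space: qualitative
properties of solutions, {\it Arch. Ration. Mech. Anal.} 202 (2011), 599--661;
arXiv:1008.3442.

\bibitem{amuxy3} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang,
Smoothing effect of weak solutions for the spatially homogeneous Boltzmann
equation without angular cutoff, {\it Kyoto J. Math.} 52 (2012), 433--463;
arXiv:1104.5648.

\bibitem{bob} A. V. Bobylev, The theory of the nonlinear spatially uniform
Boltzmann equation for Maxwell molecules, {\it Soviet Sci. Rev. Sect. C Math.
Phys. Rev.} 7 (1988), 111--233.

\bibitem{clx} J.-L. Chen, W.-X. Li and C.-J. Xu, Sharp regularization effect
for the non-cutoff Boltzmann equation with hard potentials, arXiv:2305.02861.

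\bibitem{ch} Y. Chen and L. He, Smoothing effect for Boltzmann equation with
full-range interactions, arXiv:1007.3892.

\bibitem{d92} L. Desvillettes, On asymptotics of the Boltzmann equation when
the collisions become grazing, {\it Transport Theory Statist. Phys.} 21
(1992), 259--276.

\bibitem{d95} L. Desvillettes, About the regularizing properties of the
non-cut-off Kac equation, {\it Comm. Math. Phys.} 168 (1995), 417--440.

\bibitem{dv} L. Desvillettes and C. Villani, On the spatially homogeneous
Landau equation for hard potentials. I, {\it Comm. Partial Differential
Equations} 25 (2000), 179--259.

\bibitem{dw} L. Desvillettes and B. Wennberg, Smoothness of the solution of
the spatially homogeneous Boltzmann equation without cutoff, {\it Comm.
Partial Differential Equations} 29 (2004), 133--155.

\bibitem{dgj} T. Dong, S. Guo and J. Ji, Uniqueness for the spatially
homogeneous Boltzmann equation in critical Sobolev spaces, arXiv:2608.22579.

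\bibitem{frw} X. Fern\'andez-Real, X. Ros-Oton and M. Weidner, Regularity for
the Boltzmann equation conditional to pressure and moment bounds,
arXiv:2408.03067.

\bibitem{gs} P. T. Gressman and R. M. Strain, Sharp anisotropic estimates for
the Boltzmann collision operator and its entropy production, {\it Adv. Math.}
227 (2011), 2349--2384.

\bibitem{he} L.-B. He, Sharp bounds for Boltzmann and Landau collision
operators, arXiv:1604.06981.

\bibitem{hj} L.-B. He and J. Ji, Regularity estimates for the non-cutoff soft
potential Boltzmann equation with typical rough and slowly decaying data,
arXiv:2305.05856.

\bibitem{it} E. Ikenberry and C. Truesdell, On the pressures and the flux of
energy in a gas according to Maxwell's kinetic theory. I, {\it J. Rational
Mech. Anal.} 5 (1956), 1--54.

\bibitem{is} C. Imbert and L. Silvestre, Global regularity estimates for the
Boltzmann equation without cut-off, {\it J. Amer. Math. Soc.} 35 (2022),
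625--703.

\bibitem{kol} A. Kolmogoroff, Zuf\"allige Bewegungen (zur Theorie der
Brownschen Bewegung), {\it Ann. of Math.} 35 (1934), 116--117.

\bibitem{mx} Y. Morimoto and C.-J. Xu, Ultra-analytic effect of Cauchy problem
for a class of kinetic equations, {\it J. Differential Equations} 247 (2009),
596--617.

\bibitem{vil} C. Villani, On a new class of weak solutions to the spatially
homogeneous Boltzmann and Landau equations, {\it Arch. Ration. Mech. Anal.}
143 (1998), 273--307.

\end{thebibliography}
\end{document}
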